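\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\bf Smooth Morse-Lyapunov Functions\\[1ex]
from Last Exit Times}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} We give a short, self-contained proof of Li's theorem that a Morse decomposition of a strong attractor of an upper semicontinuous differential inclusion has a smooth Morse-Lyapunov function. The function is assembled from ordinary convolutions of bounded functions of last exit times of Euler polygons. The decay rate comes out smooth as well. Li's homotopy theorem and Morse inequalities are then deduced.

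\bigskip
\centerline{\bf Contents}
\begin{enumerate}
\item Introduction
\item Preliminaries
\item Smooth Lyapunov Functions of Attractors
\item Smooth Morse-Lyapunov Functions
\item Morse Theory
\end{enumerate}
\end{minipage}
\end{center}

\section{Introduction}

A smooth Lyapunov function lets one study an attractor by differential topology, even when the system has a discontinuous right-hand side and its solutions are not unique. Such systems are modelled by the differential inclusion
\begin{equation}\label{e:inc}
x'(t)\in F(x(t)),\qquad x(t)\in X:=\R^m .
\end{equation}
Our only assumptions on $F$ are the following.

\smallskip
(H1) The values of $F$ are nonempty, compact and convex.

(H2) $F$ is upper semicontinuous.
\smallskip

Consider a strong attractor $\sA$ of \eqref{e:inc}, its basin $\Omega$, and a Morse decomposition $\{M_1,\dots,M_l\}$ of $\sA$. The main theorem of Li \cite[Theorem 4.1]{Li} (see also \cite{LW}) provides a radially unbounded $V\in C^\infty(\Omega)$, taking increasing constant values on the Morse sets, such that
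\[
\max_{v\in F(x)}\nabla V(x)\cdot v\le -w(x),\qquad x\in\Omega .
\]
Here $w\ge0$ is continuous and vanishes exactly on the Morse sets. We prove this theorem from the definitions, with $w$ smooth.

Several proofs of converse Lyapunov theorems under (H1) and (H2) are known, some in much wider settings. Clarke, Ledyaev and Stern \cite{CLS}, Teel and Praly \cite{TP} and Li \cite{Li} enlarge $F$ to a locally Lipschitz inclusion and show that a value function is locally Lipschitz. They smooth it away from the attractor and then flatten it at the attractor, as in \cite{LSW}. Siconolfi and Terrone \cite{ST1,ST2} use an intrinsic distance from weak KAM theory, with a further approximation of the dynamics when $F$ is discontinuous. Bernard and Suhr \cite{BS} construct trapping domains of cone fields, smooth their boundaries, and convert the smooth domains into functions. For multistable inclusions on manifolds see also \cite{FA}.

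The method closest to ours is that of Kellett and Teel \cite{KT} and Cai, Teel and Goebel \cite{CTG}, presented in \cite[Chapter 7]{GST}. We owe to it the idea that a merely semicontinuous value function of a perturbed system can be mollified directly. This idea has also been applied to hitting times \cite{SuT,MG}. For attractors, that method goes through a $\mathcal{KL}$ estimate with a state-dependent robustness margin, a mollifier of state-dependent radius, and a second smoothing at the attractor.

Our contribution is a choice of value function for which none of these steps is needed. It is the last time $\tau(x)$ at which an Euler polygon from $x$ can be outside a small neighborhood of the attractor, where polygons may pause near the complement of the basin and near infinity. Then $\tau=-\infty$ near the attractor, and $\tau=+\infty$ wherever pausing is allowed. Consequently the convolution of $1/(1+e^{-\tau})$ with a \emph{fixed} kernel is smooth on all of $X$ and already has the required values on the attractor and off the basin. Translating a polygon shows that $\tau$ is measurable, and adding one edge gives the decay inequality. The only dynamical input is one compactness argument on a bounded time interval.

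The remaining steps, summing a series of such functions and summing over the Morse filtration, are taken from \cite{Li} and go back to Conley \cite{Con}. The construction is in Section 3, and the main theorem is in Section 4. Section 2 contains only known facts, which \cite{Li} quotes and which we prove for completeness. In Section 5 we recover the homotopy theorem and the Morse inequalities of \cite{Li}.

\section{Preliminaries}

We write $\B(S,r)=\{x: d(x,S)<r\}$, with $\B(\emptyset,r)=\emptyset$, and $F(S)=\bigcup_{x\in S}F(x)$. By (H1) and (H2), $F$ is bounded on bounded sets.

\subsection{Limits of approximate solutions}

A \emph{solution} is a locally absolutely continuous curve satisfying \eqref{e:inc} almost everywhere. Solutions exist locally from every point \cite{AC}. A solution \emph{blows up} if it is unbounded on a bounded interval $[0,t)$. A \emph{$\delta$-solution} is an absolutely continuous curve $\gamma:[0,t]\to X$ with $\gamma'(s)\in F(\B(\gamma(s),\delta))$ almost everywhere. In the following classical lemma (cf.\ \cite{AC}), curves are continued as constants after their final time.

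\begin{lemma}\label{l:lim}
Let $\gamma_n:[0,t_n]\to X$ be $\delta_n$-solutions with $\delta_n\to0$, $t_n\to t<\infty$ and $\gamma_n(0)\to x$. Suppose that the $\gamma_n$ are uniformly bounded, or that no solution from $x$ blows up. Then a subsequence converges uniformly to a curve which is a solution on $[0,t]$.
\end{lemma}

\begin{proof}
If the $\gamma_n$ are uniformly bounded, they are uniformly Lipschitz, and a subsequence converges to a Lipschitz curve $\gamma$. Let $\gamma$ be differentiable at $s<t$, and let $C$ be the closed $\varepsilon$-neighborhood of $F(\gamma(s))$. For small $h>0$ and large $n$, (H2) gives $\gamma_n'\in C$ almost everywhere on $[s,s+h]$. Hence $(\gamma_n(s+h)-\gamma_n(s))/h\in C$ by convexity. Letting $n\to\infty$, $h\to0$ and $\varepsilon\to0$ gives $\gamma'(s)\in F(\gamma(s))$.

Otherwise we may assume $\max|\gamma_n|\to\infty$. For each integer $R>|x|$, stop $\gamma_n$ when its norm first reaches $R$. Along a diagonal subsequence the stopping times and the stopped curves converge for every $R$. The limits are solutions from $x$ of duration at most $t$, each extending the previous one. Their union blows up.
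\end{proof}

\subsection{Strong attractors}

We use the definitions of \cite{Li}. Let $\cR(t)S$ be the set of values at time $t$ of solutions starting in $S$. Let $\omega(S)$ be the set of limits of sequences $y_n\in\cR(t_n)S$ with $t_n\to\infty$. The set $S$ is \emph{positively invariant} if $\cR(t)S\subset S$ for all $t\ge0$. A set $A$ \emph{attracts} $S$ if no solution from $S$ blows up and, for each $\varepsilon>0$, $\cR(t)S\subset\B(A,\varepsilon)$ for all large $t$. The \emph{basin} $\Omega(A)$ consists of the points that $A$ attracts; in particular $\Omega(\emptyset)=\emptyset$.

A compact set $\sA$ is an \emph{attractor} if $\sA=\omega(U)$ for a neighborhood $U$ of $\sA$. An \emph{attractor neighborhood} of $\sA$ is a positively invariant neighborhood contained in $\Omega(\sA)$. A compact set $A\subset\sA$ is an \emph{attractor in $\sA$} if $A=\omega(U\cap\sA)$ for a neighborhood $U$ of $A$. Its dual repeller is $A^*=\{x\in\sA:\omega(x)\not\subset A\}$. The next facts are known; see \cite{Li07} and \cite[Section 2]{Li}.

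\begin{proposition}\label{p:att}
Let $A$ be an attractor, or an attractor in an attractor $\sA$. Then $A$ is a positively invariant attractor, $\Omega(A)$ is an open attractor neighborhood of $A$, and $A$ attracts each compact subset of $\Omega(A)$. In the second case, $A^*=\sA\setminus\Omega(A)$.
\end{proposition}

\begin{proof}
The case $A=\emptyset$ is trivial. Write $A=\omega(Y)$, where $Y=U$ or $Y=U\cap\sA$. In the second case we may use the first case for $\sA$. Fix a compact neighborhood $N\subset U$ of $A$, with $N\subset\Omega(\sA)$ in the second case. Call a solution $(-\infty,0]\to N$ a \emph{history}. By Lemma \ref{l:lim} and a diagonal argument, if $x_n:[0,t_n]\to N$ are solutions and $t_n\to\infty$, then every limit point of $x_n(t_n)$ is the endpoint of a history.

Histories lie in $Y$ (in the second case, because $\sA$ attracts $N$). So if $y$ ends a history, then $\cR(t)y\subset\omega(Y)=A$ for all $t\ge0$. Conversely, solutions from $Y$ avoid the compact set $\partial N$ after some fixed time, since $\partial N\cap\omega(Y)=\emptyset$. Those that end near $A$ have been in $N$ since that time, so every point of $A$ ends a history. Thus $A$ is the set of endpoints of histories, and $\cR(t)A=A$ for all $t\ge0$.

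All solutions from some open neighborhood $N_0$ of $A$ stay in $N$. Otherwise there are solutions $x_n:[0,t_n]\to N$ with $d(x_n(0),A)\to0$ and $x_n(t_n)\in\partial N$. In the limit we get a solution from $A$ to $\partial N$ or a history ending on $\partial N$, and both are impossible. Every point of $\omega(N_0)$ now ends a history. Hence $A=\omega(N_0)$, and $A$ attracts $N_0$.

If $x\in\Omega(A)$, then $\cR(T)x\subset N_0$ for some $T$. By Lemma \ref{l:lim}, solutions starting near $x$ do not blow up by time $T$ and are in $N_0$ at that time. So $A$ attracts a neighborhood of $x$. Therefore $\Omega(A)$ is open and its compact subsets are attracted. It is positively invariant because solutions can be concatenated. Finally, solutions from $x\in\sA$ stay in the compact set $\sA$, so $\omega(x)\subset A$ if and only if $A$ attracts $x$.
\end{proof}

\subsection{Morse decompositions}

A \emph{Morse filtration} is a chain $\emptyset=A_0\subset A_1\subset\dots\subset A_l=\sA$ of attractors in $\sA$. The associated \emph{Morse decomposition} $\cM=\{M_1,\dots,M_l\}$ consists of the sets $M_k=A_k\cap A_{k-1}^*$, which may be empty. Put $\Omega_k=\Omega(A_k)$ and $\Omega=\Omega(\sA)$. By Proposition \ref{p:att},
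\begin{equation}\label{e:morse}
\emptyset=\Omega_0\subset\Omega_1\subset\dots\subset\Omega_l=\Omega,
\qquad M_k=A_k\setminus\Omega_{k-1}.
\end{equation}

\section{Smooth Lyapunov Functions of Attractors}

Throughout this section $A$ is an attractor and $\cO$ is an open attractor neighborhood of $A$. A continuous function $V:\cO\to[0,\infty)$ is \emph{radially unbounded} if all the sets $\{V\le a\}$ are compact. The following statements contain Theorems 3.1 and 3.2 of \cite{Li}.

\begin{theorem}\label{t:bdd}
There are $V,w\in C^\infty(X)$ such that
\begin{equation}\label{e:dec}
\nabla V(x)\cdot v\le-w(x)\qquad\text{for all $x$ and all $v\in F(x)$,}
\end{equation}
and
\begin{enumerate}
\item[$(1)$] $V=0$ and $w=0$ on $A$;
\item[$(2)$] $0<V<1$ and $w>0$ on $\cO\setminus A$;
\item[$(3)$] $V=1$ and $w=0$ on $X\setminus\cO$;
\item[$(4)$] $\{V\le a\}$ is a compact subset of $\cO$ for each $a<1$.
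\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:unb}
There are $V,w\in C^\infty(\cO)$, zero on $A$ and positive elsewhere, such that $V$ is radially unbounded and \eqref{e:dec} holds on $\cO$.
\end{theorem}

If $A=\emptyset$, then $\cO=\emptyset$ and we take $V=1$, $w=0$. So assume $A\neq\emptyset$. In the next two subsections we fix compact neighborhoods $N\subset K\subset\cO$ of $A$, and ask for strict decay only between $N$ and $K$.

\subsection{Euler polygons}

A \emph{$\delta$-polygon} is a continuous curve $\gamma:[0,t]\to X$ made of finitely many affine pieces, called edges, with the following property: for each edge there is a point $z$ such that the edge lies in the open ball $\B(z,\delta)$ and its velocity belongs to $F(z)$. A single point counts as a polygon with $t=0$.

Every $\delta$-polygon is a $\delta$-solution. Restrictions and concatenations of $\delta$-polygons are $\delta$-polygons. So are all sufficiently small translates of a given $\delta$-polygon, because the edges are compact and the balls are open.

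The next lemma is the usual robustness of attraction, stated for polygons. It involves the open set
\[
E_\delta=\B(X\setminus\cO,\delta)\cup\{x:|x|>1/\delta\}.
\]

\begin{lemma}\label{l:poly}
There is $T>0$ such that, for all small $\delta>0$, every $\delta$-polygon $\gamma:[0,t]\to X$ with $\gamma(0)\in K$ satisfies:
\begin{enumerate}
\item[{\rm(a)}] $\gamma(t)\notin E_\delta$;
\item[{\rm(b)}] $\gamma(t)\in N$ if $t\ge T$ or $\gamma(0)\in\B(A,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $T>0$ with $\cR(t)K\subset\inte N$ for all $t\ge T$. Consider first polygons with $t\le2T$. By Lemma \ref{l:lim}, a sequence of counterexamples with $\delta\to0$ would yield a solution $\gamma:[0,t]\to X$ from $K$. This solution would either end outside $\cO$, or end outside $\inte N$ although $t\ge T$ or $\gamma(0)\in A$. That contradicts the positive invariance of $\cO$, the choice of $T$, or the positive invariance of $A$.

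If $t>2T$, the case just proved gives $\gamma(T)\in N\subset K$, so we may discard the part of $\gamma$ before time $T$. Repeating this leaves a polygon from $K$ with the same endpoint and with duration in $[T,2T]$.
\end{proof}

\subsection{Convolution of the last exit time}

\begin{proposition}\label{p:key}
There are smooth $f,g:X\to[0,1]$, with bounded derivatives of every order, such that $\nabla f(x)\cdot v\le-g(x)$ for all $x\in X$ and $v\in F(x)$, and
\begin{enumerate}
\item[$(1)$] $f=0$ and $g=0$ on $A$;
\item[$(2)$] $0<f<1$ and $g>0$ on $(\inte K)\setminus N$;
\item[$(3)$] $f=1$ and $g=0$ on $X\setminus\cO$, and also outside some ball.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $T$ and $\delta$ from Lemma \ref{l:poly}, with $\B(A,\delta)\subset K$. By a \emph{path} we mean a finite concatenation of $\delta$-polygons and pauses, where a \emph{pause} is a constant curve of any finite duration at a point of $E_\delta$. Define
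\[
\tau(x)=\sup\{t\ge0:\ \text{some path $\gamma:[0,t]\to X$ has $\gamma(0)=x$, $\gamma(t)\notin N$}\},
\]
with $\sup\emptyset=-\infty$. A small translate of a path ending outside $N$ is again such a path. Hence $\tau$ is lower semicontinuous, and in particular measurable.

By (a), a path from $K$ never reaches $E_\delta$. It therefore has no pauses, and (b) applies to it. Also $E_\delta\cap N=\emptyset$, by (a) with $t=0$. It follows that
\begin{equation}\label{e:val}
\tau=-\infty\ \text{ on }\B(A,\delta),\qquad
0\le\tau\le T\ \text{ on }K\setminus N,\qquad
\tau=+\infty\ \text{ on }E_\delta .
\end{equation}

Let $x\in X$, $v\in F(x)$ and $|y|\le\delta/2$, and let $h>0$ satisfy $h|v|<\delta/2$. The segment $s\mapsto x-y+sv$, $0\le s\le h$, lies in $\B(x,\delta)$, so it is an edge. Placing it in front of the paths from $x-y+hv$ gives
\begin{equation}\label{e:step}
\tau(x-y+hv)\le\tau(x-y)-h .
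\end{equation}

Let $\theta(s)=1/(1+e^{-s})$, with $\theta(-\infty)=0$ and $\theta(+\infty)=1$. This function is increasing, and $\theta'=\theta(1-\theta)$ on $\R$. Take a smooth $\rho\ge0$ supported in $\B(0,\delta/2)$, with $\int\rho=1$ and $\rho(0)>0$. Put
\[
u=\theta\circ\tau,\qquad f=\rho*u,\qquad g=\rho*\big(u(1-u)\big).
\]
Since $0\le u\le1$, both $f$ and $g$ are smooth with bounded derivatives. Properties (1)--(3) are read off from \eqref{e:val}. By \eqref{e:step},
\[
\frac{f(x+hv)-f(x)}{h}\le
\int\rho(y)\,\frac{\theta(\tau(x-y)-h)-\theta(\tau(x-y))}{h}\,dy .
\]
The quotient under the integral is at most $1/4$ in absolute value. As $h\to0$ it tends to $-u(x-y)(1-u(x-y))$, also when $\tau(x-y)=\pm\infty$. Dominated convergence gives $\nabla f(x)\cdot v\le-g(x)$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:bdd} and \ref{t:unb}}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
Choose compact neighborhoods $N_n\subset K_n\subset\cO$ of $A$, $n\ge1$, such that the sets $(\inte K_n)\setminus N_n$ cover $\cO\setminus A$. Let $f_n,g_n$ be given by Proposition \ref{p:key}. Choose $c_n>0$ with
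\[
\sum_n c_n=1,\qquad \sum_n c_n\big(\|f_n\|_{C^n(X)}+\|g_n\|_{C^n(X)}\big)<\infty .
\]
The series $V=\sum c_nf_n$ and $w=\sum c_ng_n$ converge uniformly, as do their derivatives of each order. So \eqref{e:dec} and (1)--(3) follow term by term. Uniform convergence also gives $V(x)\to1$ as $|x|\to\infty$, which together with (3) implies (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unb}]
Replace the function $V$ of Theorem \ref{t:bdd} by $-\log(1-V)$ on $\cO$, and keep $w$. The gradient is multiplied by $1/(1-V)\ge1$, so \eqref{e:dec} persists. Radial unboundedness follows from (4).
\end{proof}

\section{Smooth Morse-Lyapunov Functions}

Let $\cM=\{M_1,\dots,M_l\}$ be a Morse decomposition of an attractor $\sA$ with basin $\Omega$, and put $\cD=M_1\cup\dots\cup M_l$. A \emph{strict Morse-Lyapunov function} of $\cM$ is a continuous function on $\Omega$ that takes strictly increasing constant values on the nonempty $M_k$ and decreases strictly along solutions in $\Omega\setminus\cD$.

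\begin{theorem}\label{t:main}
There are $V,w\in C^\infty(\Omega)$ such that $V$ is radially unbounded,
\[
V|_{M_k}=k-1,\qquad w|_{\cD}=0,\qquad w|_{\Omega\setminus\cD}>0,
\]
and
\[
\max_{v\in F(x)}\nabla V(x)\cdot v\le-w(x),\qquad x\in\Omega .
\]
In particular, $V$ is a strict Morse-Lyapunov function of $\cM$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:att}, Theorem \ref{t:bdd} applies to $A=A_k$ and $\cO=\Omega_k$. Call the resulting functions $V_k,w_k$, and define on $\Omega$
\[
V=V_1+\dots+V_{l-1}-\log(1-V_l),\qquad w=w_1+\dots+w_l .
\]
The differential inequality holds term by term. All terms of $V$ are nonnegative, and the last is radially unbounded.

Let $x\in M_k$. By \eqref{e:morse}, $x\notin\Omega_i$ for $i<k$ and $x\in A_i$ for $i\ge k$. Hence $V(x)=k-1$ and $w(x)=0$. Now let $x\in\Omega\setminus\cD$, and take the least $k$ with $x\in\Omega_k$. Then $x\notin A_k$ by \eqref{e:morse}, so $w(x)\ge w_k(x)>0$. Finally, $\frac{d}{dt}V(x(t))\le-w(x(t))$ almost everywhere along any solution in $\Omega$, which gives the strict decrease.
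\end{proof}

\section{Morse Theory}

The results of this section are those of \cite[Section 5]{Li}. We derive them from Section 3 by the standard arguments of Morse theory \cite{Mil}.

\subsection{Homotopy type of attractor neighborhoods}

\begin{proposition}\label{p:hom}
Any two open attractor neighborhoods $W,W'$ of an attractor $A$ have a common strong deformation retract $C$, which is an attractor neighborhood of $A$ and a compact smooth manifold with boundary.
\end{proposition}

\begin{proof}
Take $V$ from Theorem \ref{t:bdd} for $\cO=W\cap W'$, and set $C=\{V\le1/2\}$. This is a compact attractor neighborhood, and $1/2$ is a regular value of $V$ by \eqref{e:dec}. By symmetry it suffices to retract $W$ onto $C$.

Take $P$ to be the radially unbounded function of Theorem \ref{t:unb} on $W$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[3/4,\infty)$. Define $L=V+\chi(V)P$ on $W$. Then $\{L\le1/2\}=C$. Each set $\{L\le a\}$ is compact, being closed in $\{V\le3/4\}\cup\{P\le a\}$. For $x\in W\setminus A$ and $v\in F(x)$,
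\[
\nabla L\cdot v=\big(1+\chi'(V)P\big)\,\nabla V\cdot v+\chi(V)\,\nabla P\cdot v<0 .
\]
Indeed, neither term is positive, the first is negative on $\cO\setminus A$, and the second is negative on $W\setminus\cO$. So $L$ has no critical points in $\{L\ge1/2\}$. The flow of $-\nabla L/|\nabla L|^2$ lowers $L$ at unit speed. Following it from each $x\in W\setminus C$ for the time $L(x)-1/2$, and fixing $C$, gives the deformation.
\end{proof}

\subsection{Critical groups}

Let $H_*$ be singular homology with coefficients in an Abelian group $\mathscr G$. The \emph{critical groups} of $M_k$ are $C_*(M_k)=H_*(W,U)$, where $U\subset W$ are open attractor neighborhoods of $A_{k-1}$ and $A_k$. By Proposition \ref{p:hom}, the inclusions $U\subset\Omega_{k-1}$ and $W\subset\Omega_k$ are homotopy equivalences. The five lemma then gives
\begin{equation}\label{e:crit}
C_*(M_k)\cong H_*(\Omega_k,\Omega_{k-1}),
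\end{equation}
so the choice of $U$ and $W$ does not matter.

\subsection{Morse inequalities and equation}

Let $\mathscr G$ have finite rank, as is needed for the alternating sums below to make sense. Put $\mathfrak m_q=\sum_k\rank C_q(M_k)$ and $\beta_q=\rank H_q(\Omega)$.

\begin{theorem}
The numbers $\mathfrak m_q$ and $\beta_q$ are finite, and
\[
\sum_{j=0}^q(-1)^{q-j}\mathfrak m_j\ \ge\ \sum_{j=0}^q(-1)^{q-j}\beta_j
\qquad(q\ge0),
\]
with equality for $q=m$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:hom}, each $H_q(\Omega_k)$ has finite rank. Let $r_{k,q}$ be the rank of the boundary map $H_{q+1}(\Omega_k,\Omega_{k-1})\to H_q(\Omega_{k-1})$, with $r_{k,-1}=0$. By \eqref{e:crit} and the exact sequence of the pair,
\[
\rank C_q(M_k)=\rank H_q(\Omega_k)-\rank H_q(\Omega_{k-1})+r_{k,q}+r_{k,q-1}.
\]
Summing over $k$ gives $\mathfrak m_q-\beta_q=r_q+r_{q-1}$, where $r_q=\sum_k r_{k,q}\ge0$. The two sides of the asserted inequality therefore differ by $r_q$. Finally $r_m=0$, because $H_m$ of an open subset of $\R^m$ has rank zero \cite[Proposition 3.29]{Hat}.
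\end{proof}

\end{document}
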